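\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\proj}{proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Short proofs for universal domination and improper idealized forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

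\begin{document}

\begin{abstract}
We give simpler proofs of the main results of Schilhan on the \emph{universality property} of $\sigma$-ideals. Properness and virtual genericity are read off from one lemma. In the Solovay model and under $\AD^+$, the dichotomy, uniformization and closure under well-ordered unions are obtained by one argument, without Suslin representations or the $\Sigma^2_1$ basis theorem. Schilhan's negative answer to a question of Khomskii, on the idealized forcings adding an eventually different or a refining real, is reduced to an elementary covering property of the Cantor space. The same method shows that true localization forcing is not proper.
\end{abstract}

\maketitle

\section{Introduction}

To a $\sigma$-ideal $\sI$ on a Polish space one associates the forcing $\bP_\sI$ of Borel sets outside $\sI$, ordered by inclusion. The theory of these \emph{idealized forcings} is due to Zapletal \cite{Zapletal}, and most of it presupposes that $\bP_\sI$ is proper. Properness can be hard to decide, even for the ideals that come directly from cardinal invariants of the continuum.

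Schilhan \cite{Schilhan} found a criterion that covers the main known examples. Roughly, $\sI$ has the \emph{universality property} if a generic real that avoids the small Borel sets of a countable model can be kept out of the small Borel sets of an extension by any prescribed forcing. His main result is that this property, for an ideal that is provably $\mathbf\Delta^1_2$ on $\mathbf\Sigma^1_1$, has the following consequences.

\begin{itemize}
\item The forcing $\bP_\sI$ is proper, and a weak form of universality characterizes properness (Theorem~\ref{thm:proper}).
\item A generic real avoiding the small Borel sets of a model is $\bP_\sI$-generic over some extension of that model (Theorem~\ref{thm:virtual}).
\item An analytic set that is not covered by a small Borel set has a positive Borel subset. Under large cardinals, the same goes for universally Baire sets (Theorem~\ref{thm:analytic}).
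\item In the Solovay model and under $\AD^+$, this dichotomy holds for all sets, relations have Borel uniformizations on positive sets, and well-ordered unions of small sets are small (Theorem~\ref{thm:choiceless}).
\end{itemize}

In the opposite direction, he answered a question of Khomskii \cite[Example 2.5.6]{Khomskii}: the idealized forcings for adding an eventually different real and a refining real collapse the continuum to $\omega$ below some condition (Theorem~\ref{thm:collapse}). We reprove all of these results under their original hypotheses, using no lemma of \cite{Schilhan}. We do not revisit the examples of universality, the games and the preservation theorems of that paper, or its answer to a question of Kanovei, Sabok, and Zapletal.

The largest savings are in the fourth item and in the answer to Khomskii. For the fourth item, \cite{Schilhan} first proves a theorem on Suslin sets and transfers it to $\AD^+$ by Woodin's $\Sigma^2_1$ basis theorem. Uniformization takes a second forcing, well-ordered unions take a boundedness theorem for prewellorderings, and the Solovay model is treated separately. We prove one statement that contains all three conclusions in both settings. From $\AD^+$ it needs only $\infty$-Borel codes, $\DC_{\mathbb R}$ and Martin's cone theorem.

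For Khomskii's question we keep Schilhan's plan, which is to find a continuous family of reals and a dominating real that dominates only countably many of them. His constructions use functions indexed by finite antichains, Dilworth's theorem, a further combinatorial lemma on antichains and a diagonalization over fronts. We replace all of this by the pigeonhole principle and a short covering lemma (Lemma~\ref{lem:cover}). The method also shows that true localization forcing is not proper, a possibility raised in \cite[Section 6.3.3]{Schilhan}.

The gain in the first two items is smaller: we merge Schilhan's arguments into one lemma, and an infinitary formula replaces his reasoning about quotient extensions. His proof of the third item is already short, and we include it essentially unchanged.

Several tools are borrowed. That the generic values of a name form a Borel set is due to Zapletal; see \cite{KSZ}, and \cite{Kanovei} for a proof from Solovay's $\Sigma$-construction. Combining cones with Vop\v{e}nka forcing is a technique of Woodin, see \cite{CK}, \cite{CJ}. Comparing two generic filters through a third is standard in the theory of definable equivalence relations, see e.g.\ \cite{Hjorth}. The passage from an inner model to a countable one appears in \cite{Ikegami} and \cite{Schilhan}. The covering lemma is elementary and may well be folklore.

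The paper is organized as follows. Section 2 fixes conventions and describes the generic values of a name. Section 3 treats properness and virtual genericity, and Section 4 the dichotomies. Section 5, which can be read independently of Sections 3 and 4 apart from the definitions, contains the improper forcings.

\section{Preliminaries}

\subsection{Models and ideals}

We follow the conventions of \cite{Schilhan}. A \emph{model} is a transitive model of a fixed, sufficiently large finite fragment of $\ZF+\DC$. Elementary submodels are identified with their collapses, and generic extensions of models are treated as models. For a collection $\sM$ of models, $\sM^+$ consists of the generic extensions of its members. We identify a point of a Polish space $X$ with the set of basic open sets containing it, so that $X$ is a Borel subset of $2^\omega$.

An ideal $\sI$ on $X$ comes with a definition from real parameters. Every model under discussion is assumed to contain these parameters and to interpret the definition as a $\sigma$-ideal $\sI^M$. Sets in the ideal are \emph{small} and the others are \emph{positive}. A point is \emph{pseudo-generic} over $M$ if it lies in no Borel set that is coded in $M$ and small there.

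\begin{definition}
The collection $\sM$ is \emph{$\sI$-correct} if its members agree with $V$ on the smallness of the Borel sets they code. It is \emph{$\Sigma^1_2$-correct} if they agree with $V$ on $\Sigma^1_2$ statements. The ideal $\sI$ is \emph{provably $\mathbf\Sigma^1_2$ on $\mathbf\Sigma^1_1$} if one $\mathbf\Sigma^1_2$ formula defines the set of codes of small analytic sets in $V$ and in all countable models. It is \emph{provably $\mathbf\Delta^1_2$ on $\mathbf\Sigma^1_1$} if there is also such a $\mathbf\Pi^1_2$ formula.
\end{definition}

Since $\mathbf\Sigma^1_2$ statements pass upwards from models, in the $\mathbf\Delta^1_2$ case every collection of countable models is $\sI$-correct.

\subsection{Idealized forcing}

We say that $\bP_\sI$ is \emph{$\sM$-proper} if for all $M\in\sM$ and $p\in\bP_\sI^M$, the points of $p$ that are $\bP_\sI$-generic over $M$ form a positive set. This refers to the following standard facts.

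\begin{fact}[{\cite[Propositions 2.1.2 and 2.2.2]{Zapletal}}]\label{fact:zap}
A $\bP_\sI$-generic filter over $M$ consists of the conditions containing a certain point, and this point is pseudo-generic over $M$. The forcing $\bP_\sI$ is proper iff it is $\sM$-proper for the countable elementary submodels of sufficiently large $H(\theta)$.
\end{fact}

\subsection{Generic values of a name}

By a \emph{formula} we mean an infinitary propositional formula in variables $v_n$, $n\in\omega$, where $x\in2^\omega$ satisfies $v_n$ iff $x(n)=1$. Satisfaction is absolute, and a formula with countably many subformulas is a Borel code.

Let $M$ be a countable model, $\bP\in M$ a forcing, and $\dot x\in M$ a $\bP$-name for a point of $X$. For $p\in\bP$ put
\[
B_p=\{\dot x^H : H\text{ is $\bP$-generic over $M$ and }p\in H\}.
\]
Call a forcing $\bQ\in M$ \emph{large enough} if it makes $\Pow(\Pow(\bP))^M$ countable.

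\begin{lemma}\label{lem:values}
Let $p\in\bP$.
\begin{enumerate}
\item The set $B_p$ is defined by a formula $b_p\in M$, which is a Borel code in every extension of $M$ by a large enough forcing.
\item There is a Borel map $x\mapsto H_x$ on $B_p$ such that $H_x$ is $\bP$-generic over $M$, $p\in H_x$, and $\dot x^{H_x}=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $M$, let $\mathbb B$ be the completion of $\bP$, and let $\mathbb A$ be the complete subalgebra generated by the values $e_n=\|\dot x(n)=1\|$. Generate $\mathbb A$ in stages by complements and joins. When $a$ first appears, assign to it a formula $c_a$ with $\|\dot x\models c_a\|=a$. This is a variable, or $\neg c_{-a}$, or the disjunction of all earlier $c_{a'}$ with $a'\le a$.

Let $b_p$ say the following about $U_x=\{a\in\mathbb A:x\models c_a\}$: it is an ultrafilter meeting every dense subset of $\mathbb A$ in $M$, its elements are compatible with $p$, and it contains $e_n$ iff $x(n)=1$. The subformulas of $b_p$ become countable when $\Pow(\mathbb A)^M$ does. If $x=\dot x^H$ with $p\in H$, then $U_x$ is the generic ultrafilter that $H$ induces on $\mathbb A$, so $x\models b_p$. Conversely, if $x\models b_p$, then forcing with the quotient $\mathbb B/U_x$ below $p$ extends $U_x$ to a generic $H\ni p$, and $\dot x^H=x$.

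(2) Enumerate $\bP$ and its dense open subsets $D_0,D_1,\dots$ in $M$. Put $p_0=p$, and let $p_{n+1}$ be the first $q\le p_n$ in $D_n$ with $x\in B_q$. Such a $q$ exists because $x\in B_{p_n}$. The $p_n$ generate a generic filter $H_x$, which depends on $x$ in a Borel way by (1). As $x\in B_{p_n}$, each digit of $\dot x$ that $p_n$ decides agrees with $x$.
\end{proof}

\section{Universal domination}

\begin{definition}[\cite{Schilhan}]
A pseudo-generic point $x$ over $M$ is \emph{universally pseudo-generic} if for each forcing $\bQ\in M$ it is pseudo-generic over some $\bQ$-generic extension of $M$. Let $\sM$ be a collection of countable models.
\begin{enumerate}
\item $\sI$ has the \emph{universality property} for $\sM$ if, for $M\in\sM$, each pseudo-generic point over $M$ that lies in a generic extension of $M$ is universally pseudo-generic.
\item $\sI$ has the \emph{weak universality property} for $\sM$ if this holds for the $\bP_\sI$-generic points.
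\end{enumerate}
When $\sM$ is not mentioned, it is the collection of all countable models.
\end{definition}

\begin{lemma}\label{lem:main}
Let $M,\bP,\dot x$ be as in Lemma~\ref{lem:values}, let $H$ be $\bP$-generic over $M$, and let $\bQ$ be large enough. Each of the following statements implies the next.
\begin{enumerate}[(a)]
\item $\dot x^H$ is universally pseudo-generic over $M$.
\item For every $p\in H$, the set $B_p$ is positive in some $\bQ$-extension of $M$.
\item $\dot x^H$ is $\bP_\sI$-generic over some $\bQ$-extension of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a), and take a $\bQ$-extension over which $\dot x^H$ is pseudo-generic. For $p\in H$, the set $B_p$ has a Borel code there and contains $\dot x^H$, so it is positive there.

Assume (b). Apply Lemma~\ref{lem:values}(1) to $\bQ*\dot\bP_\sI$ and the name of its generic point. This gives a formula $c\in M$ satisfied by exactly the points that are $\bP_\sI$-generic over some $\bQ$-extension. If $\dot x^H\not\models c$, then some $p\in H$ forces this, so no point of $B_p$ satisfies $c$. But $B_p$ is a condition of $\bP_\sI$ in some $\bQ$-extension, and forcing below it produces a point of $B_p$ that satisfies $c$.
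\end{proof}

\subsection{Properness}

\begin{thm}[{\cite[Theorem 3.13]{Schilhan}}]\label{thm:proper}
Let $\sM$ be a collection of countable models such that $\sM^+$ is $\sI$-correct. Then $\bP_\sI$ is $\sM$-proper iff $\sI$ has the weak universality property for $\sM$. In particular, $\bP_\sI$ is proper if $\sI$ is provably $\mathbf\Delta^1_2$ on $\mathbf\Sigma^1_1$ and has the universality property.
\end{thm}

\begin{proof}
Let $M\in\sM$, let $\bP=\bP_\sI^M$, and let $\dot x$ name the generic point. Then $B_p$ is the set of generic points in $p$. Weak universality makes every $B_p$ positive, by (a)$\Rightarrow$(b) and correctness.

Conversely, suppose every $B_p$ is positive. Given $\bQ\in M$, choose a large enough $\bQ'$. By correctness, (b) holds for $\bQ\times\bQ'$ and every $H$. So each $\dot x^H$ is $\bP_\sI$-generic, hence pseudo-generic, over some $M[G\times G']$. By correctness again, it is pseudo-generic over $M[G]$. The last assertion follows from Fact~\ref{fact:zap}.
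\end{proof}

\subsection{Virtual genericity}

\begin{thm}[{\cite[Theorem 3.17]{Schilhan}}]\label{thm:virtual}
Let $\sI$ have the universality property for $\sM$, and let $M\in\sM$. Every pseudo-generic point over $M$ that lies in a generic extension of $M$ is $\bP_\sI$-generic over some generic extension of $M$.
\end{thm}

\begin{proof}
This is (a)$\Rightarrow$(c).
\end{proof}

\section{The dichotomy theorems}

\subsection{Definable sets}

Here $\sM$ is the collection of countable elementary submodels of sufficiently large $H(\theta)$. \emph{Universally Baire absoluteness} says that if $A\in M\in\sM$ is universally Baire, then projective statements about $A$ are absolute between the generic extensions of $M$ and $V$. It follows from large cardinals \cite[Fact 1.4.11]{Zapletal}.

\begin{thm}[{\cite[Theorem 5.2]{Schilhan}}]\label{thm:analytic}
Let $\sM^+$ be $\sI$-correct and let $\sI$ have the universality property for $\sM$. Then each analytic set is covered by a small Borel set or has a positive Borel subset. The same holds for coanalytic sets if $\sM^+$ is $\Sigma^1_2$-correct, and for universally Baire sets under universally Baire absoluteness.
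\end{thm}

\begin{proof}
Given such a set $A$, take $M\in\sM$ containing it. The union $J$ of the small Borel sets coded in $M$ is a small Borel set, so assume $A\setminus J\ne\emptyset$. Let $H$ be generic for $\bP=\Coll(\omega,2^\omega)^M$. Then $J$ has a code in $M[H]$. By Mostowski absoluteness, or by the extra hypothesis, $M[H]$ has a point of $A\setminus J$. So for some name $\dot x$, some $p\in H$ forces that $\dot x$ is in $A$ and is pseudo-generic over $M$. The same absoluteness gives $B_p\subseteq A$, and $B_p$ is positive by Lemma~\ref{lem:main} and correctness.
\end{proof}

\subsection{The Solovay model and \texorpdfstring{$\AD^+$}{AD+}}

Let $W\models\ZFC$, let $\kappa$ be an uncountable strong limit cardinal of $W$, and force with $\Coll(\omega,{<}\kappa)$. Let $\mathbb R^*$ be the set of reals added by proper initial segments of the forcing. The \emph{Solovay model} is $W(\mathbb R^*)$. The theorem below asserts the existence of Borel codes and ordinals, so it passes to the inner models that contain $\mathbb R^*$.

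\begin{thm}[{\cite[Theorems 5.4 and 5.5]{Schilhan}}]\label{thm:choiceless}
Work in the Solovay model or assume $\AD^+$. Let $\sI$ be provably $\mathbf\Sigma^1_2$ on $\mathbf\Sigma^1_1$ and have the universality property. Let $\langle A_\alpha:\alpha<\delta\rangle$ be a sequence of subsets of $X\times\omega^\omega$. Then either $\bigcup_\alpha\proj A_\alpha$ is covered by a small Borel set, or some $A_\alpha$ contains the graph of a Borel function with positive Borel domain. In particular:
\begin{enumerate}
\item Each subset of $X$ is covered by a small Borel set or has a positive Borel subset.
\item Each relation with positive domain has a Borel uniformization on a positive Borel set.
\item Well-ordered unions of small sets are small.
\end{enumerate}
\end{thm}

Item (2) is the case $\delta=1$, and (1) and (3) follow by considering sets of the form $D\times\omega^\omega$.

We use the following classical facts. A set $A$ of reals is \emph{$\infty$-Borel} if $A=\{x:L[S,x]\models\varphi(S,x)\}$ for some first-order $\varphi$ and some set $S$ of ordinals. Any inner model containing $S$ then computes membership in $A$ correctly.

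\begin{fact}\label{fact:classical}\leavevmode
\begin{enumerate}
\item In both settings, every set of reals is $\infty$-Borel and every well-orderable set of reals is countable. See \cite{Ikegami}, \cite{Larson}.
\item In the Solovay model, every set of ordinals lies in $W[s]$ for a real $s$, and every real lies in a generic extension of $W[s]$ by a forcing of size less than $\kappa=\omega_1$. See \cite{Solovay}, \cite[Chapter 26]{Jech}.
\item Under $\AD^+$, $\DC_{\mathbb R}$ holds and the cones generate a countably complete ultrafilter on the Turing degrees \cite{Martin}.
\item (Vop\v{e}nka) Let $N\models\ZFC$ and let $S\in N$ be a set of ordinals. Every real of $N$ lies in a generic extension of $\mathrm{HOD}_S^N$ by a forcing of size at most $(2^{\mathfrak c})^N$. See \cite[Theorem 15.46]{Jech}.
\end{enumerate}
\end{fact}

By (1), if $M$ is an inner model of $\ZFC$ and $\lambda<\omega_1$, then $\Pow(\lambda)^M$ is countable. By Shoenfield's theorem, such an $M$ recognizes which of its Borel codes describe small sets. The next two lemmas are under the hypotheses of Theorem~\ref{thm:choiceless}. The first is the only place where the two settings differ.

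\begin{lemma}\label{lem:capture}
Let $S$ be a set of ordinals that codes the parameters of $\sI$. There is a small Borel set $J$ such that for all $x\in X\setminus J$ and $y\in\omega^\omega$, some inner model $M\ni S$ of $\ZFC$ has the following properties: $x$ is pseudo-generic over $M$, and $(x,y)$ lies in a generic extension of $M$ by a forcing on a countable ordinal.
\end{lemma}

\begin{proof}
In the Solovay model, take $M=W[s]\ni S$ and let $J$ be the union of the small Borel sets coded in $M$.

Under $\AD^+$, put $M_z=\mathrm{HOD}_S^{L[S,z]}$. This model and its canonical well-order depend only on the Turing degree of $z$. Let $C$ be the set of reals that belong to $M_z$ for a cone of $z$. Order two of them as $M_z$ does for a cone of $z$. By Fact~\ref{fact:classical}(3) this well-orders $C$, so $C$ is countable. Let $J$ be the union of the small Borel sets with a code in $C$.

Fix $x\notin J$ and $y$. By Vop\v{e}nka's theorem, it suffices to find $z\ge_T(x,y)$ with $x$ pseudo-generic over $M_z$. If there is none, then for each $z\ge_T(x,y)$ let $b_z$ be the first code in $M_z$ of a small Borel set containing $x$. By countable completeness, each digit of $b_z$, and then $b_z$ itself, is constant on a cone. The constant value is in $C$, which contradicts $x\notin J$.
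\end{proof}

\begin{lemma}\label{lem:inner}
Let $M$ be an inner model of $\ZFC$ and $\bP\in M$ a forcing on a countable ordinal. Suppose $q\in\bP$ forces that $\dot x$ is pseudo-generic over $M$. Then $B_q$, defined using generics over $M$, is a positive Borel set, and it carries a Borel map $x\mapsto H_x$ as in Lemma~\ref{lem:values}(2).
\end{lemma}

\begin{proof}
We may assume that $\bP$ is infinite and $\dot x$ is a nice name. In $M$, let $\lambda=|\Pow(\Pow(\bP))|$ and $\bQ=\Coll(\omega,\lambda)$. Still in $M$, collapse an elementary submodel of a suitable $V_\theta$ that includes $H(\lambda^+)$ and has size $2^\lambda$. The result $N$ is a countable model in $V$. It has the same dense subsets of $\bP$ and $\bQ$ as $M$, and the same nice $\bQ$-names for reals. So $B_q$ is the same over $N$ as over $M$, and Lemma~\ref{lem:values} applies.

The points of $B_q$ are pseudo-generic over $N$, hence universally so. By Lemma~\ref{lem:main}, $B_q$ is positive in some $\bQ$-extension $N[G]$. This is a $\mathbf\Pi^1_2$ statement. It holds in $M[G]$, which has the same reals as $N[G]$, and so in $V$ by Shoenfield's theorem.
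\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choiceless}]
For $u\in A=\bigcup_\alpha A_\alpha$, let $\rho(u)$ be the least $\alpha$ with $u\in A_\alpha$. Write $u\preceq v$ if $u,v\in A$ and $\rho(u)\le\rho(v)$. Let $S$ code both an $\infty$-Borel definition of $\preceq$ and the parameters of $\sI$, and take $J$ from Lemma~\ref{lem:capture}.

Suppose $\proj A\not\subseteq J$. The lemma then gives $M$, a forcing $\bP\in M$ on a countable ordinal, a name $\dot u=(\dot x,\dot y)$, and a condition $p$ forcing that $\dot u\preceq\dot u$ and that $\dot x$ is pseudo-generic over $M$. Generic extensions of $M$ compute $\preceq$ correctly from $S$, so $\dot u^H\in A$ for all generic $H\ni p$. Choose such an $H$ for which $\alpha=\rho(\dot u^H)$ is least.

Every $K\ni p$ generic over $M[H]$ satisfies $\dot u^H\preceq\dot u^K$. Such generics exist below every extension of $p$, since $\Pow(\bP)^{M[H]}$ is countable. So $p$ forces this inequality over $M[H]$, and some $q\le p$ in $H$ satisfies
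\[
(q,p)\Vdash_{\bP\times\bP}\dot u_{\mathrm{left}}\preceq\dot u_{\mathrm{right}}.
\]
Let $H'\ni q$ be any generic over $M$, and take $K\ni q$ generic over both $M[H]$ and $M[H']$. The filters $H'\times K$ and $K\times H$ both contain $(q,p)$, so $\dot u^{H'}\preceq\dot u^K\preceq\dot u^H$. By the minimality of $\alpha$, we get $\dot u^{H'}\in A_\alpha$. Thus the graph of the Borel function $x\mapsto\dot y^{H_x}$ on $B_q$ lies in $A_\alpha$, and its domain is positive by Lemma~\ref{lem:inner}.
\end{proof}

\section{Three improper forcing notions}

Let $R\subseteq X\times Y$ be a Borel relation between Polish spaces. Let $\sI_R$ be the $\sigma$-ideal on $Y$ generated by the sets $\{y:\neg(uRy)\}$ for $u\in X$, and write $\bP_R$ for its forcing. A set is positive iff for every sequence $\langle u_i:i\in\omega\rangle$ it has a member $y$ with $u_iRy$ for all $i$. A point $y$ is pseudo-generic over $M$ iff it is \emph{$R$-dominating} over $M$, that is, $uRy$ for all $u\in X\cap M$. We consider three relations.
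\begin{itemize}
\item \emph{Eventual difference} on $\omega^\omega$: $u(m)\ne y(m)$ for almost all $m$.
\item \emph{Refining} on $[\omega]^\omega$: $y\subseteq^*u$ or $y\subseteq^*\omega\setminus u$.
\item \emph{Localization}, between $\omega^\omega$ and $([\omega]^{<\omega})^\omega$: $u(m)\in y(m)$ for almost all $m$, and $\sum_{m\ge1}|y(m)|/m^2<\infty$.
\end{itemize}

\begin{thm}\label{thm:collapse}
Let $R$ be one of these relations.
\begin{enumerate}
\item Below some condition, $\bP_R$ collapses the continuum to $\omega$.
\item Over every countable model $M$ there is a generic $R$-dominating $y$ that is not $R$-dominating over any model $M'\supseteq M$ with a new real. In particular, $\sI_R$ does not have the universality property.
\end{enumerate}
\end{thm}

For the first two relations this is \cite[Theorems 7.2, 7.4, 7.7 and 7.13]{Schilhan}. In each case we shall define a continuous $F\colon2^\omega\to X$ and closed sets $Z_k\subseteq2^\omega\times Y$, with sections $Z_k(y)\subseteq2^\omega$, such that:
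\begin{enumerate}[(A)]
\item If $F(x)Ry$, then $x\in\bigcup_kZ_k(y)$.
\item For every sequence $\langle u_i:i\in\omega\rangle$ in $X$ there are $y\in Y$ and finite sets $E_n\subseteq2^\omega$ such that $u_iRy$ for all $i$, and $Z_k(y)\subseteq E_0\cup\dots\cup E_k$ for all $k$. Each $E_n$ has a closed code that is arithmetical in finitely many of the $u_i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:collapse} from (A) and (B)]
(1) Let $p=\{y:\text{every }Z_k(y)\text{ is finite}\}$. By the compactness of $2^\omega$, each set $\{y:Z_k(y)\cap[s]\ne\emptyset\}$ is closed. Moreover, $Z_k(y)$ is finite iff the number of $s\in2^m$ such that $[s]$ meets it is bounded in $m$. This gives a Borel definition of $p$ that is valid in all extensions, and $p$ is positive by (B). A generic $y\in p$ satisfies $F(x)Ry$ for every ground model $x$. So by (A), the countable set $\bigcup_kZ_k(y)$ covers the $2^\omega$ of the ground model.

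(2) Apply (B) inside a generic extension of $M$, to an enumeration of $X\cap M$. By Mostowski absoluteness, a finite closed set gains no points in a larger model. Hence each $E_n$ is contained in $M$, and so is each $Z_k(y)$, also as computed in $V$. By (A), $F(x)Ry$ fails for every $x\in2^\omega\setminus M$, and $F(x)\in M'$ whenever $x\in M'$. So Cohen forcing witnesses that $y$ is not universally pseudo-generic.
\end{proof}

\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
For $n\in\omega$, let $\sU_n$ be a family of clopen subsets of $2^\omega$ such that $E_n=2^\omega\setminus\bigcup\sU_n$ is finite. Then there are finite $\sV_n\subseteq\sU_n$ such that, for each $k$, the family $\bigcup_{n\ge k}\sV_n$ covers every point outside $E_0\cup\dots\cup E_k$.
\end{lemma}

\begin{proof}
Put $D_n=E_0\cup\dots\cup E_n$. Choose $l_0<l_1<\cdots$ so that distinct points of $D_{n+1}$ differ below $l_n$. The points that differ below $l_n$ from every point of $D_n$ form a compact set covered by $\sU_n$. Let $\sV_n$ be a finite subcover.

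Suppose no $\sV_n$ with $n\ge k$ covers $x$. For each $n\ge k$, pick $e_n\in D_n$ agreeing with $x$ below $l_n$. Then $e_n,e_{n+1}\in D_{n+1}$ agree below $l_n$, so they are equal. Hence $x=e_k\in D_k$.
\end{proof}

To verify (B), we fix $\langle u_i:i\in\omega\rangle$ and define families $\sU_n$. From the resulting $\sV_n$ we build $y$ so that $Z_k(y)$ misses $\bigcup\sV_n$ for all $n\ge k$.

\subsection{True eventually different forcing}

Using recursive bijections, regard the elements of $\omega^\omega$ as functions from $\omega\times\omega$ to $2^{<\omega}$. Put
\[
F(x)(m,j)=x\res m,\qquad Z_k(y)=\{x:y(m,j)\ne x\res m\text{ whenever }\max(m,j)\ge k\}.
\]
Then (A) is clear. Say that $s\in2^m$ is \emph{$n$-free at $j$} if $s\notin\{u_i(m,j):i<n\}$. Let $\sU_n$ consist of the sets $[s]$ such that $|s|\ge n$ and $s$ is $n$-free at infinitely many $j$. Any $n+1$ points have distinct restrictions to some $m\ge n$. At each $j$ one of these restrictions is $n$-free, so one of them is $n$-free at infinitely many $j$. Hence $|E_n|\le n$, and Lemma~\ref{lem:cover} provides the $\sV_n$.

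Go through the pairs $(n,s)$ with $[s]\in\sV_n$ in order type at most $\omega$. For each pair, choose an unused coordinate $(|s|,j)$ such that $s$ is $n$-free at $j$, and put $y(|s|,j)=s$. At each remaining coordinate $(m,j)$, give $y$ a value outside $\{u_i(m,j):i\le m+j\}$.

Then $y$ can agree with $u_i$ only where $m+j<i$, or at a coordinate chosen for one of the finitely many pairs with $n\le i$. So $y$ is eventually different from $u_i$. If $x\in[s]\in\sV_n$ with $n\ge k$, then the coordinate chosen for $(n,s)$ shows that $x\notin Z_k(y)$. This proves (B).\qed

\subsection{Refining forcing}

Let $C_0,C_1,\dots$ list the clopen subsets of $2^\omega$ recursively. We use the classical independent family $F(x)=\{i:x\in C_i\}$. For $a\subseteq\omega$, put
\[
Z_k(a)=\{x:x\text{ lies in all or in none of the }C_i\text{ with }i\in a\setminus k\},\qquad Z(a)=\bigcup_kZ_k(a).
\]
Again (A) is clear. Note that $a\supseteq a'$ implies $Z(a)\subseteq Z(a')$.

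\begin{claim}
Every finite partition of $\omega$ has a piece $a$ with $Z(a)$ finite.
\end{claim}

\begin{proof}
Otherwise, choose distinct points $x_a\in Z(a)$, one for each piece $a$. For almost all $i\in a$, the statement $x_a\in C_i$ has the same truth value $\varepsilon_a$. Infinitely many clopen sets give every $x_a$ the value opposite to $\varepsilon_a$. Infinitely many of their indices lie in a single piece, a contradiction.
\end{proof}

By the claim and K\"onig's lemma, there are $a_0\supseteq a_1\supseteq\cdots$ such that $a_n$ is a piece of the partition generated by $u_0,\dots,u_{n-1}$ and $Z(a_n)$ is finite. Let
\[
\sU_n=\{C_i\setminus C_j:i,j\in a_n\setminus n\}.
\]
Then $E_n=Z_n(a_n)$ is finite, and Lemma~\ref{lem:cover} provides the $\sV_n$. Choose a finite $w_n\subseteq a_n\setminus n$ such that each member of $\sV_n$ is $C_i\setminus C_j$ for some $i,j\in w_n$. Put $y=\bigcup_nw_n$.

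Then $y\subseteq^*a_n$ for all $n$, so $y$ refines every $u_i$. For $n\ge k$ we have $w_n\subseteq y\setminus k$, so $Z_k(y)$ misses $\bigcup\sV_n$. In particular every $Z_k(y)$ is finite, which also shows that $y$ is infinite. This proves (B).\qed

\subsection{True localization forcing}

Identify the set $\omega$ of values with $2^{<\omega}$, and put
\[
F(x)(m)=x\res m,\qquad Z_k(y)=\{x:x\res m\in y(m)\text{ for all }m\ge k\}.
\]
Then (A) holds. Let $\sU_n$ consist of the sets $[s]$ with $|s|\ge n$ and $s\notin\{u_i(|s|):i<n\}$. As for eventual difference, $|E_n|\le n$, and Lemma~\ref{lem:cover} provides the $\sV_n$.

Let $h(m)$ be the largest integer $h\le\sqrt m$ such that $h\le n$ whenever $\sV_n$ contains a set $[s]$ with $|s|=m$. Each $\sV_n$ is finite, so $h(m)\to\infty$. Thus $y(m)=\{u_i(m):i<h(m)\}$ localizes every $u_i$, and $\sum_{m\ge1}|y(m)|/m^2<\infty$. If $[s]\in\sV_n$, then $h(|s|)\le n$, so $s\notin y(|s|)$. Hence $Z_k(y)$ misses $[s]$ when $n\ge k$. This proves (B).\qed

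\end{document}
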